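\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\diag}{diag}

\title{A short proof for $(h,d)$ cooperative MSR codes with sub-packetization $(d-k+h)(d-k+1)^{\lceil n/2\rceil}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Li and Hu constructed MDS array codes of length $n$, dimension $k$ and sub-packetization $(d-k+h)(d-k+1)^{\lceil n/2\rceil}$ in which any $h$ failed nodes can be repaired cooperatively from any $d$ helper nodes with optimal bandwidth. We give a short, self-contained proof of their theorem. Each node has a matrix and a partner, and a failed node downloads sums weighted by the powers of its partner's matrix. One block Vandermonde lemma then serves for both the MDS property and the repair. The proof applies to the original codes. It also gives explicit codes over every field of size at least $n+2$, in place of $(d-k+1)n+1$.
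\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{distributed} storage system spreads an encoded file over $n$ nodes and must rebuild the nodes that fail. Maximum distance separable (MDS) codes survive the most failures for their redundancy, and one would like to repair them with as little communication as possible.

In an $(n,k,\ell)$ \emph{array code} over $\Fq$, node $j$ stores a vector $C_j\in\Fq^\ell$, and the codewords are the solutions of
$$H_0C_0+\cdots+H_{n-1}C_{n-1}=\bzero,\qquad H_j\in\Fq^{r\ell\times\ell},\quad r=n-k.$$
The number $\ell$ is the \emph{sub-packetization}. The code is \emph{MDS} if every $r$ of the blocks $H_j$ form an invertible matrix, or equivalently, if no nonzero codeword is supported on $r$ nodes.

Dimakis \emph{et al.}~\cite{Dimakis} bounded the traffic needed to repair one node, and MDS array codes that meet their bound are called minimum storage regenerating (MSR) codes. The \emph{cooperative model} treats $h$ simultaneous failures in two steps. First, each failed node downloads data from $d$ surviving nodes, the \emph{helpers}. Second, the failed nodes send data to one another. The \emph{repair bandwidth} counts all symbols of $\Fq$ sent in the two steps.

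\begin{lemma}[Cut-set bound~\cite{ShumHu,YB19}]\label{lem:cutset}
Cooperative repair of $h$ nodes of an $(n,k,\ell)$ MDS array code from $d$ helpers has bandwidth at least
\begin{equation}\label{eq:cutset}
\frac{h(d+h-1)\ell}{d-k+h}.
\end{equation}
\end{lemma}

An MDS array code that attains \eqref{eq:cutset} for every set of $h$ failed nodes and every set of $d$ helpers is an \emph{$(h,d)$ cooperative MSR code}. Lemma~\ref{lem:cutset} only motivates this definition and is not used in the proofs.

\subsection{Previous works on cooperative MSR codes}

Write $s=d-k+1$. The first explicit codes for all $h$ and $d$ are due to Ye and Barg~\cite{YB19}. Codes that also have optimal access were found in~\cite{ZZW} and improved in~\cite{ZXL}. Ye~\cite{Ye} reached $\ell=(d-k+h)s^n$ by stacking $d-k+h$ copies of an MSR code. Liu, Cai and Tang lowered the number of copies for $d=k+1$ and odd $h$~\cite{LCT23}, and later obtained Ye's value of $\ell$ for $q\ge n+1$~\cite{LCT25}.

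Zhang, Li and Hu~\cite{ZLH} halved the exponent by arranging the nodes in pairs, and theirs is the only proof of this result that we know. It takes its elimination and row-selection lemmas from~\cite{LWHY}. The repair then requires an MDS property for a second array code, of length $n+s-1$, and the invertibility of an $\ell\times\ell$ matrix for the exchange step. Table~\ref{tab:compare} compares the parameters.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|l|}
\hline
Codes & Sub-packetization $\ell$ & Field size\\ \hline
Ye and Barg 2019~\cite{YB19} & $((d-k)^{h-1}(d-k+h))^{\binom nh}$ & $q\ge sn$\\ \hline
Zhang, Zhang and Wang 2020~\cite{ZZW} & $(d-k+h)^{\binom nh}$ & $q\ge n+d-k$\\ \hline
Ye 2020~\cite{Ye} & $(d-k+h)s^n$ & $q\ge sn$\\ \hline
Zhang, Li and Hu 2024~\cite{ZLH} & $(d-k+h)s^{\lceil n/2\rceil}$ & $q\ge sn+1$\\ \hline
Liu, Cai and Tang 2025~\cite{LCT25} & $(d-k+h)s^n$ & $q\ge n+1$\\ \hline
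This paper & $(d-k+h)s^{\lceil n/2\rceil}$ & $q\ge n+2$\\ \hline
\end{tabular}
\vspace*{.1in}
\caption{Some $(h,d)$ cooperative MSR codes for general $h$ and $d$.}
\label{tab:compare}
\end{table}

\subsection{Our contributions}

We prove that explicit $(h,d)$ cooperative MSR codes with $\ell=(d-k+h)s^{\lceil n/2\rceil}$ exist whenever $k+1\le d\le n-h$ and $q\ge n+2$ (Theorem~\ref{thm:main}). This includes all parameters and fields covered by~\cite{ZLH}.

Our parity checks have the form $\sum_jA_j^tc_j=\bzero$, where two of the matrices $A_j$ commute unless their nodes are partners. The main observation is that, if $i'$ is the partner of $i$, then $A_{i'}$ commutes with every $A_j$ \emph{except} $A_i$. So when $s$ codewords are added with weights $\bI,A_{i'},\dots,A_{i'}^{s-1}$, their entries merge into one vector at every node except $i$. A one-line identity for companion matrices recovers the $s$ entries at node $i$. No second MDS code is needed, and the exchange step is a subtraction.

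The other ingredients come from earlier work. Pairing the nodes is taken from~\cite{ZLH}, and stacking copies from~\cite{Ye}. Parity checks of the above form, weighted cyclic shifts, and the removal of a failed node by an annihilating polynomial appear in Ye and Barg~\cite{YB17}. The closest repair scheme is that of~\cite{LCT25}, from which we take the division into $s-1$ shared and $h$ private copies. Its weights are shifts of a digit reserved for the failed node, so it uses $n$ digits where we use $\lceil n/2\rceil$. Lemma~\ref{lem:vdm} is due to Li, Tang and Song~\cite{LTS}, who applied it to codes for single-node repair. We prove everything that we use.

Section~\ref{sec:pre} contains the notation and the Vandermonde lemma, Section~\ref{sec:code} the code, and Section~\ref{sec:repair} its repair. The Appendix, on which nothing else depends, checks that Theorem~\ref{thm:main} also covers the particular code of~\cite{ZLH}.

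\section{Preliminaries}\label{sec:pre}

Let $[m]=\{0,\dots,m-1\}$. Let $e_0,\dots,e_{s-1}$ be the standard basis of $\Fq^s$, and write $v(y)$ for coordinate $y$ of a column vector $v$. For $K\in\Fq^{s\times s}$ and $a\in[m]$, put
$$\Phi_a(K)=\bI_{s^{m-a-1}}\otimes K\otimes\bI_{s^a}.$$
Index the coordinates of $\Fq^{s^m}$ by their $m$ digits in base $s$. Fixing all digits except digit $a$ cuts a vector into $s^{m-1}$ pieces of length $s$, its \emph{$a$-fibers}, and $\Phi_a(K)$ applies $K$ to each of them. Thus $\Phi_a$ is a homomorphism of $\Fq$-algebras. For $a\ne b$, the matrices $\Phi_a(K)$ and $\Phi_b(L)$ commute, since they act on different tensor factors.

The next lemma is \cite[Lemma~1]{LTS}, and the proof condenses the one given there.

\begin{lemma}\label{lem:vdm}
Let $A_j$, $j\in E$, be finitely many square matrices of one size, such that $A_j-A_i$ is invertible for $i\ne j$ and each matrix commutes with all but at most one of the others. If
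$$\sum_{j\in E}A_j^tv_j=\bzero\qquad\text{for }0\le t<|E|,$$
then every vector $v_j$ is zero.
\end{lemma}

\begin{proof}
We use induction on $|E|$, the case $|E|\le1$ being clear. Fix $i\in E$. If some $A_p$ does not commute with $A_i$, let $D=A_p-A_i$, and otherwise let $D=\bI$. For each $j\ne i$, the invertible matrix $G_j=D^{-1}(A_j-A_i)$ commutes with $A_j$. Indeed $G_p=\bI$, and every other such $A_j$ commutes with both $A_i$ and $D$.

Subtract $A_i$ times equation $t$ from equation $t+1$, and multiply by $D^{-1}$. This gives
$$\sum_{j\in E\setminus\{i\}}A_j^t\,G_jv_j=\bzero\qquad\text{for }0\le t<|E|-1.$$
By induction $G_jv_j=\bzero$, so $v_j=\bzero$ for $j\ne i$. The original equation for $t=0$ now gives $v_i=\bzero$.
\end{proof}

\section{Code construction and MDS property}\label{sec:code}

Fix $k,h\ge1$ and $k+1\le d\le n-h$, and set
$$r=n-k,\qquad s=d-k+1,\qquad m=\lceil n/2\rceil,\qquad \tilde\ell=s^m.$$
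Then $2\le s\le r\le n-1$. For $a\in[m]$, the indices $2a$ and $2a+1$ are \emph{partners}, and $i'$ denotes the partner of $i\in[2m]$. When $n$ is odd, the index $n$ will have a matrix but no node.

\begin{definition}
Matrices $K_0,\dots,K_{2m-1}\in\Fq^{s\times s}$ form a \emph{paired family} if:
\begin{itemize}
\item[(C1)] their characteristic polynomials $f_0,\dots,f_{2m-1}$ are pairwise coprime;
\item[(C2)] $K_i-K_{i'}$ is invertible for every $i$;
\item[(C3)] for every $i$, the system
$$\sum_{x\in[s]}K_{i'}^xK_i^tv_x=\bzero,\qquad t\in[s],$$
in the unknowns $v_0,\dots,v_{s-1}\in\Fq^s$ has only the zero solution.
\end{itemize}
\end{definition}

Let $X(\alpha)$ be the companion matrix of $z^s-\alpha$. It sends $e_y$ to $e_{y+1}$ for $y<s-1$, and $e_{s-1}$ to $\alpha e_0$.

\begin{lemma}\label{lem:family}
Let $q\ge n+2$, and let $\omega$ be a primitive element of $\Fq$. Then
$$K_{2a}=\omega X(\omega^{2a-s}),\qquad K_{2a+1}=X(\omega^{2a+1}),\qquad a\in[m],$$
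is a paired family.
\end{lemma}

\begin{proof}
The elements $1,\omega,\dots,\omega^n$ are distinct, and both $2m-1$ and $s+1$ are at most $n$. Since $f_i=z^s-\omega^i$, condition (C1) holds. The matrix $K_{2a}-K_{2a+1}$ is a cyclic shift with nonzero weights $\omega-1$ and $\omega^{2a+1-s}(1-\omega^s)$, which gives (C2).

In (C3), the scalar factor $\omega$ in $K_{2a}$ only rescales the equations or the unknowns. So we may replace $K_i$ and $K_{i'}$ by $X=X(\alpha)$ and $Y=X(\beta)$, where $\alpha/\beta=\omega^{\pm(s+1)}\ne1$. Suppose that $S_t=\sum_{x\in[s]}Y^xX^tv_x$ vanishes for $t\in[s]$. Then $S_s=\alpha S_0$ vanishes too. For $x,t\in[s]$ we have
$$X-Y=(\alpha-\beta)e_0e_{s-1}^T,\qquad Y^xe_0=e_x,\qquad e_{s-1}^TX^t=e_{s-1-t}^T.$$
Therefore, for $t\in[s]$,
$$\bzero=S_{t+1}-YS_t=\sum_{x\in[s]}Y^x(X-Y)X^tv_x=(\alpha-\beta)\sum_{x\in[s]}v_x(s-1-t)\,e_x,$$
and every coordinate of every $v_x$ is zero.
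\end{proof}

From here on, fix any paired family and let $A_i=\Phi_{\lfloor i/2\rfloor}(K_i)$ for $i\in[2m]$. Then
\begin{equation}\label{eq:commute}
A_iA_j=A_jA_i\qquad\text{whenever }j\ne i',
\end{equation}
and $f_i(A_i)=0$ by the Cayley--Hamilton theorem. Define
\begin{equation}\label{eq:base}
\widetilde\cC=\Big\{(c_0,\dots,c_{n-1})\in(\Fq^{\tilde\ell})^n:\ \sum_{j\in[n]}A_j^tc_j=\bzero\text{ for all }t\in[r]\Big\}.
\end{equation}
Our code is
\begin{equation}\label{eq:code}
\cC=\widetilde\cC^{\,s+h-1}.
\end{equation}
That is, a codeword of $\cC$ consists of $s+h-1$ codewords of $\widetilde\cC$, its \emph{layers}, and node $j$ stores entry $j$ of each layer. Hence $\ell=(d-k+h)\tilde\ell$.

\begin{lemma}\label{lem:mds}
For distinct $i,j\in[n]$, the matrices $f_i(A_j)$ and $A_j-A_i$ are invertible. Consequently Lemma~\ref{lem:vdm} applies to every $E\subseteq[n]$, and $\cC$ is an $(n,k,\ell)$ MDS array code.
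\end{lemma}

\begin{proof}
By (C1), $f_i$ is invertible modulo $f_j$, so $f_i(A_j)$ is invertible. If $j=i'$, then $A_j-A_i$ is invertible by (C2). Otherwise $A_i$ and $A_j$ commute, so $A_j-A_i$ is a factor of the invertible matrix $f_i(A_j)-f_i(A_i)=f_i(A_j)$. Together with \eqref{eq:commute}, this gives the hypotheses of Lemma~\ref{lem:vdm}. The case $|E|=r$ shows that a layer supported on $r$ nodes is zero.
\end{proof}

\begin{example}
For $(n,k,d,h)=(6,3,4,2)$ we have $s=2$, $\tilde\ell=8$ and $\ell=24$. We may work over $\mathbb F_8$, with
$$K_{2a}=\begin{bmatrix}0&\omega^{2a-1}\\ \omega&0\end{bmatrix},\qquad
K_{2a+1}=\begin{bmatrix}0&\omega^{2a+1}\\ 1&0\end{bmatrix},\qquad a=0,1,2.$$
\end{example}

\section{Repair scheme for any $h$ failed nodes}\label{sec:repair}

The following lemma describes what one failed node can learn from its helpers.

\begin{lemma}\label{lem:repair}
Let $i\in[n]$, let $\cH\subseteq[n]\setminus\{i\}$ have size $d$, and let $c^{(0)},\dots,c^{(s-1)}\in\widetilde\cC$. Put
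$$w_j=\sum_{x\in[s]}A_{i'}^x\,c_j^{(x)},\qquad j\in[n]\setminus\{i\}.$$
Then the vectors $w_j$, $j\in\cH$, determine all the other $w_j$, as well as $c_i^{(0)},\dots,c_i^{(s-1)}$.
\end{lemma}

\begin{proof}
By linearity, it suffices to assume that $w_j=\bzero$ for $j\in\cH$ and show that the remaining vectors vanish. Let $E=[n]\setminus(\cH\cup\{i\})$, so that $|E|=n-d-1=r-s$.

By \eqref{eq:base}, we have $\sum_{j\in[n]}g(A_j)c_j^{(x)}=\bzero$ for every $g\in\Fq[z]$ of degree less than $r$. Multiply this on the left by $A_{i'}^x$ and sum over $x$. By \eqref{eq:commute}, $A_{i'}$ commutes with $A_j$ for every $j\ne i$, so
\begin{equation}\label{eq:key}
\sum_{j\in E}g(A_j)w_j+\sum_{x\in[s]}A_{i'}^x\,g(A_i)\,c_i^{(x)}=\bzero.
\end{equation}

First take $g=z^tf_i$ for $0\le t<r-s$. The second sum vanishes, leaving $\sum_{j\in E}A_j^tf_i(A_j)w_j=\bzero$. Lemmas~\ref{lem:vdm} and~\ref{lem:mds} give $w_j=\bzero$ for all $j\in E$.

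Now take $g=z^t$ for $t\in[s]$. The first sum vanishes, leaving $\sum_{x\in[s]}A_{i'}^xA_i^tc_i^{(x)}=\bzero$. On each $\lfloor i/2\rfloor$-fiber this is the system in (C3), so $c_i^{(x)}=\bzero$ for all $x$.
\end{proof}

\noindent\textbf{Repair scheme.}
Let $\cF\subseteq[n]$ be the set of $h$ failed nodes, and let $\cH\subseteq[n]\setminus\cF$ be the set of $d$ helpers. Name the first $s-1$ layers of the stored codeword $u^{(1)},\dots,u^{(s-1)}$. Assign the other $h$ layers to the failed nodes, one each, and name them $p^{(i)}$, $i\in\cF$. Every message will be one of the vectors
$$M_{i,j}=p_j^{(i)}+\sum_{x=1}^{s-1}A_{i'}^x\,u_j^{(x)}\in\Fq^{\tilde\ell},\qquad i\in\cF,\quad j\in[n]\setminus\{i\}.$$

\textbf{Step 1.} Each helper $j$ computes $M_{i,j}$ from its own data and sends it to node $i$, for every $i\in\cF$. By Lemma~\ref{lem:repair}, applied to $p^{(i)},u^{(1)},\dots,u^{(s-1)}$, node $i$ obtains $p_i^{(i)},u_i^{(1)},\dots,u_i^{(s-1)}$ and all the vectors $M_{i,j}$, $j\ne i$.

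\textbf{Step 2.} Each failed node $j$ sends $M_{j,i}$ to every other failed node $i$. Node $i$ then finds its remaining entries as
$$p_i^{(j)}=M_{j,i}-\sum_{x=1}^{s-1}A_{j'}^x\,u_i^{(x)},\qquad j\in\cF\setminus\{i\}.$$

The two steps use $hd+h(h-1)$ messages of $\tilde\ell=\ell/(d-k+h)$ symbols each, and the total equals \eqref{eq:cutset}. With Lemmas~\ref{lem:family} and~\ref{lem:mds}, this proves the theorem.

\begin{theorem}\label{thm:main}
Let $k,h\ge1$ and $k+1\le d\le n-h$. For every paired family, \eqref{eq:code} defines an $(h,d)$ cooperative MSR code of length $n$ and dimension $k$ with
$$\ell=(d-k+h)(d-k+1)^{\lceil n/2\rceil}.$$
In particular, Lemma~\ref{lem:family} gives such a code explicitly over every field $\Fq$ with $q\ge n+2$.
\end{theorem}

\section{Conclusion}

Weighting the layers by powers of the partner's matrix reduces the theorem of~\cite{ZLH} to a block Vandermonde lemma and three conditions on $s\times s$ matrices. Scaled companion matrices meet these conditions once $q\ge n+2$. Since Step~1 treats the failed nodes separately, each of them may choose its own $d$ helpers. Since $\widetilde\cC$ does not depend on $h$, a stack of $\operatorname{lcm}(d-k+h_1,\dots,d-k+h_t)$ copies has optimal repair for each of $h_1,\dots,h_t\le n-d$ failures, as was noted in~\cite{ZLH} for the code constructed there.

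\appendices
\section{The code of Zhang, Li and Hu}

We show that, after a change of basis in each node, the code of~\cite{ZLH} comes from a paired family. Such a change affects neither the MDS property nor the repair bandwidth, so Theorem~\ref{thm:main} applies to that code.

We first recall its definition. The length is $n=2m$. Choose $sn$ distinct elements $\lambda_{j,y}\in\Fq$, for $j\in[n]$ and $y\in[s]$, and an element $\gamma$. With $J$ the $s\times s$ all-one matrix, put
$$\Lambda_j=\diag(\lambda_{j,0},\dots,\lambda_{j,s-1}),\qquad V_0=(\gamma-1)\bI+J,\qquad V_1=\bI.$$
Up to the order of the rows in the determinants, the constraints imposed in~\cite{ZLH} are
\begin{equation}\label{eq:zlh}
\gamma(\gamma-1)(\gamma+s-1)(\gamma+s-2)\ne0,\qquad
\det\begin{bmatrix}V_0&V_1\\ V_0\Lambda_{2a}&V_1\Lambda_{2a+1}\end{bmatrix}\ne0\quad(a\in[m]).
\end{equation}
The code has $s+h-1$ layers. Grouped by the exponent $t$, the parity checks on each layer read
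\begin{equation}\label{eq:zlhcode}
\sum_{a\in[m]}\sum_{b\in[2]}\Phi_a(V_b\Lambda_{2a+b}^t)\,\widetilde C_{2a+b}=\bzero,\qquad t\in[r].
\end{equation}

By the first constraint, $V_0$ is invertible, and neither $V_0$ nor
$$V_0^{-1}=\frac{(\gamma+s-1)\bI-J}{(\gamma-1)(\gamma+s-1)}$$
has a zero entry. For $j=2a+b$, the substitution $c_j=\Phi_a(V_b)\widetilde C_j$ turns \eqref{eq:zlhcode} into \eqref{eq:base} with $K_j=V_b\Lambda_jV_b^{-1}$.

\begin{lemma}
Under \eqref{eq:zlh}, these matrices $K_j$ form a paired family.
\end{lemma}

\begin{proof}
The eigenvalues $\lambda_{j,y}$ are distinct, which gives (C1). The determinant in \eqref{eq:zlh} equals $\det V_0\cdot\det(K_{2a+1}-K_{2a})$, which gives (C2). For (C3), let $i=2a+b$, $W=V_{1-b}^{-1}V_b$ and $\bar v_x=V_b^{-1}v_x$. The system becomes $\sum_x\Lambda_{i'}^xW\Lambda_i^t\bar v_x=\bzero$, that is,
$$\sum_{z\in[s]}\lambda_{i,z}^t\,W(y,z)\sum_{x\in[s]}\lambda_{i',y}^x\,\bar v_x(z)=0,\qquad t,y\in[s].$$
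The Vandermonde matrix $(\lambda_{i,z}^t)_{t,z}$ is invertible and $W=V_0^{\pm1}$ has no zero entry, so the inner sum vanishes for all $y,z$. The Vandermonde matrix $(\lambda_{i',y}^x)_{y,x}$ is also invertible, so $\bar v_x(z)=0$ for all $x,z$.
\end{proof}

Finally, we repeat the argument of~\cite{ZLH} that \eqref{eq:zlh} can be met when $q\ge sn+1$. Take $\lambda_{j,y}=\omega^{sj+y}$ with $\omega$ primitive. Each determinant in \eqref{eq:zlh} is then a nonzero constant times $\det(V_0\Lambda_0-\Lambda_1V_0)$. This is a polynomial in $\gamma$ of degree $s$, with leading coefficient $\prod_{y}(\lambda_{0,y}-\lambda_{1,y})\ne0$. So at most $s+4<q$ values of $\gamma$ are excluded.

\end{document}
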